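\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{co}{Corollary}

\begin{document}

\title[Sharp stability in volume comparison]{Sharp stability in the Busemann--Petty problem for arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koldobsky proved linear stability in the Busemann--Petty problem for intersection bodies. His theorem covers all origin-symmetric convex bodies in $\R^n$ only when $n\le 4$. We determine the order of stability in every dimension. If two origin-symmetric convex bodies have volume at most $1$ and the areas of their central hyperplane sections differ by at most $\e$, then their volumes differ by at most $C_n\e^{\gamma}$, where $\gamma=\min\{1,(6n-4)/n^2\}$. This exponent is optimal. Thus two-sided linear stability holds in $\R^5$, where the Busemann--Petty problem has a negative answer, and fails for every $n\ge 6$.

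For sections of dimension $m$ we show that the optimal exponent is $\min\{1,(6m+2)/(m+1)^2\}$ for all $n>m$. The estimates remain true when the uniform error is replaced by the error in $L^n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $2\le m\le n-1$. The section function of an origin-symmetric star body $K$ in $\R^n$ is
$$S_K(H)=|K\cap H|,\qquad H\in G(n,m),$$
where $G(n,m)$ is the set of $m$-dimensional subspaces and $|\cdot|$ is volume of the appropriate dimension. The Busemann--Petty problem \cite{BP}, posed for $m=n-1$, asks whether $S_K\le S_L$ implies $|K|\le |L|$ for origin-symmetric convex bodies. This is so exactly when $n\le 4$; see \cite{GKS} and \cite{K2}. For general $m$ the implication is false if $m\ge4$ \cite{BZ}, and Lin, Liu and Xiong \cite{LLX} recently proved it for $m=2,3$.

The study of stability in this problem began with Koldobsky \cite[Theorem 1]{K1}. He proved for $m=n-1$ that if $K$ is an intersection body, $L$ is an origin-symmetric star body and $S_K\le S_L+\e$, then
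\begin{equation}\label{one}
|K|^{\frac{n-1}n}\le |L|^{\frac{n-1}n}+\e .
\end{equation}
Hence, for $n\le4$, all origin-symmetric convex bodies satisfy
\begin{equation}\label{two}
\Big||K|^{\frac{n-1}n}-|L|^{\frac{n-1}n}\Big|\le \|S_K-S_L\|_\infty .
\end{equation}
Koldobsky and Ma \cite{KM} found the best constant and extended (\ref{one}) to generalized intersection bodies. Together with \cite{LLX}, this gives linear stability for all origin-symmetric convex bodies when $m\le3$.

For $m\ge4$ less is known about arbitrary convex bodies. Giannopoulos and Koldobsky \cite{GK} obtained linear estimates under the assumption $L\subset K$, and Tao \cite{T} showed that the constants there must grow with $n$. Without this assumption one can first estimate the distance between the bodies. For hyperplanes and bodies lying between two fixed balls, spherical harmonics give $\|\rho_K-\rho_L\|_2\le C\e^{2/n}$ for the radial functions, and so the same bound for the volumes; see \cite[Sections 3.4 and 5.6]{Gr}, and \cite{SY} for related results.

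In this article we remove the additional assumptions on the bodies and find the optimal order of stability. For $m\ge4$ the error has to be controlled on both sides, since the one-sided statement is false already for $\e=0$. Put
$$\gamma=\gamma(m)=\min\left\{1,\frac{6m+2}{(m+1)^2}\right\}.$$
Then $\gamma=1$ for $m\le4$, while $\gamma(5)=8/9$. We prove in Theorem \ref{main} that if $K$ is any origin-symmetric convex body of volume $1$ and $L$ is any origin-symmetric star body, then
\begin{equation}\label{three}
|K|^{\frac mn}\le |L|^{\frac mn}+C\,\|S_K-S_L\|_{n}^{\gamma}.
\end{equation}
Here $C$ depends only on $n$, and the norm is that of $L^n(G(n,m))$ for the Haar probability measure. In particular, (\ref{two}) holds in $\R^5$ up to an absolute constant. For convex $K$ in $\R^3$ and $\R^4$ we also strengthen the one-sided inequality (\ref{one}), up to a constant, by replacing $\e$ with $\|(S_K-S_L)_+\|_n$ (Theorem \ref{onesided}).

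We then show that (\ref{three}) is sharp. Concentric balls rule out exponents greater than $1$. For $m\ge5$, Theorem \ref{sharp} gives pairs of smooth convex bodies for which (\ref{three}) is attained up to a constant. For these pairs the uniform error exceeds the error in $L^n$ by at most a logarithmic factor. So $\gamma$ is the optimal exponent for the uniform norm too, and for $n\ge6$ inequality (\ref{two}) is false with any constant. In the setting of (\ref{one}), that is, for hyperplanes, the uniform norm and star bodies $L$, we remove the logarithm (Theorem \ref{sharp2}). The exact order there is $\e^{(6n-4)/n^2}$ for all $n\ge6$. We do not study the dependence of the constants on $n$.

The proof of (\ref{three}) follows the duality argument of Lutwak \cite{L}, as does \cite{K1}. In place of the measure that represents an intersection body, we construct a signed density whose Radon transform approximates a power of $\rho_K$. For this we smooth the norm of $K$ by the logarithmic Laplace transform. This transform was used in convex geometry by Klartag \cite{Kl}, and the properties we need are those underlying the entropic barrier of Bubeck and Eldan \cite{BE}. We also use H\"ormander's partitions of unity for slowly varying metrics \cite[Section 1.4]{H}, and a volume count in the spirit of Dudley \cite{D}. The examples are balls with many small, randomly placed circular creases.

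\section{Approximation by Radon transforms}

Throughout, $c$ and $C$ are positive constants depending only on $n$, and $C_j$ may also depend on $j$. We write $\|\cdot\|_K$ for the Minkowski functional of a star body $K$, and $\rho_K=\|\cdot\|_K^{-1}$ for its radial function, which is positive and continuous on the sphere. The Radon transform of $f\in C(S^{n-1})$ is $Rf(H)=\int_{S^{n-1}\cap H}f$, so that
$$|K|=\frac1n\int_{S^{n-1}}\rho_K^n,\qquad S_K=\frac1m R(\rho_K^m).$$
For hyperplanes we write $Rf(\xi)=Rf(\xi^\perp)$. In that case $R$ is self-adjoint, and it is injective on even measures \cite{Gr}.

In this section $d=m+1$, $k=n-m$, and $M$ is an origin-symmetric convex body in $\R^d$ with
$$B_2^d\subset M\subset \sqrt n\,B_2^d.$$
Let $M^\circ$ be its polar body, and put
$$\Lambda(z)=\log\int_{M^\circ}e^{\langle z,y\rangle}dy,\qquad [v]_z=\big(D^2\Lambda(z)(v,v)\big)^{1/2}.$$
The function $\Lambda$ is smooth, even and convex. The next lemma is essentially known; compare \cite{BE}.

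\begin{lemma}\label{laplace}
For every $z\in\R^d$ the following hold.

{\rm(i)} $|\nabla\Lambda(z)|\le1$, \ $0\le\|z\|_M-\langle z,\nabla\Lambda(z)\rangle\le C$, \ $[z]_z\le C$, and $[v]_z\le|v|$ for all $v$.

{\rm(ii)} $|D^j\Lambda(z)(v_1,\dots,v_j)|\le C_j[v_1]_z\cdots[v_j]_z$ for $j\ge2$.

{\rm(iii)} There is an absolute constant $\delta\in(0,1)$ such that $[z'-z]_z\le\delta$ implies $\frac12[v]_z\le[v]_{z'}\le2[v]_z$ for all $v$.
\end{lemma}

\begin{proof}
Let $Y$ have density proportional to $e^{\langle z,y\rangle}$ on $M^\circ\subset B_2^d$. Then $\nabla\Lambda(z)=\Ex Y$ and $[v]_z^2=\operatorname{Var}\langle v,Y\rangle$. The affine function $\ell(y)=\|z\|_M-\langle z,y\rangle$ is nonnegative on $M^\circ$ and vanishes at some $y_0\in M^\circ$. The homothety with center $y_0$ and ratio $1/2$ maps $M^\circ$ into itself and halves $\ell$. Therefore $\int_{M^\circ}e^{-\ell}\ge2^{-d}\int_{M^\circ}e^{-\ell/2}$, that is, $\Ex e^{\ell(Y)/2}\le2^d$. So the mean and variance of $\ell(Y)$ are bounded, and (i) follows.

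The derivative in (ii) is the joint cumulant of the variables $\langle v_i,Y\rangle$, a linear combination of products of their centered mixed moments. Since $Y$ is log-concave, Borell's lemma gives $(\Ex|\langle v,Y-\Ex Y\rangle|^j)^{1/j}\le C_j[v]_z$, with $C_j$ depending only on $j$ \cite[Theorem 2.4.6]{BGVV}. H\"older's inequality gives (ii).

For (iii), let $u=z'-z\ne0$ and $z_s=z+su$, $0\le s\le1$. By (ii),
$$\Big|\frac d{ds}\log[v]_{z_s}\Big|\le C_3[u]_{z_s}.$$
For $v=u$ this says that $1/[u]_{z_s}$ is $C_3$-Lipschitz in $s$, so $[u]_{z_s}\le2\delta$ if $\delta$ is small. Now integrate the same inequality for arbitrary $v$.
\end{proof}

Fix a smooth radial function $\chi\ge0$ supported in $\{2\le|x|\le3\}$, with $\int_0^\infty\chi(s\theta)s^{-k}ds=1$ for $|\theta|=1$. The function $G(x)=\chi(x)\|x\|_M^{-k}$ satisfies
\begin{equation}\label{ray}
\int_0^\infty G(s\theta)\,ds=\rho_M^k(\theta),\qquad\theta\in S^m.
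\end{equation}
Let $A=\{1\le|x|\le4\}$ and $\widehat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$.

\begin{lemma}\label{decomp}
There is $t_0=t_0(n)\in(0,1)$ and a decomposition $G=G_0+\int_0^{t_0}W_t\,dt$ with the following properties. The functions $G_0$ and $W_t$ are even and supported in $\{2\le|x|\le3\}$, and $W_t(x)$ is smooth in $(t,x)$. The derivatives of $G_0$ of order $j$ are bounded by $C_j$, and
$$\|W_t\|_\infty\le C,\qquad\|\nabla W_t\|_2\le Ct^{-1/2},\qquad\int_{\R^d}|\xi|\,|\widehat{W_t}(\xi)|\,d\xi\le Ct^{-d/2}.$$
\end{lemma}

\begin{proof}
Put $N(z)=\langle z,\nabla\Lambda(z)\rangle$, $V(z)=[z]_z^2$ and $N_t(x)=tN(x/t)$. By Lemma \ref{laplace}(i), $0\le\|x\|_M-N_t(x)\le Ct$. Choose $t_0$ so that $N_t\ge1/(2\sqrt n)$ on $A$ for $t\le t_0$. Since $\partial_tN_t(x)=-V(x/t)$, the decomposition holds with
$$G_0=\chi N_{t_0}^{-k},\qquad W_t(x)=-k\chi(x)N_t(x)^{-k-1}V(x/t).$$

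Fix $t\le t_0$ and define
$$Q_x=I+t^{-2}D^2\Lambda(x/t),\qquad |v|_x^2=\langle Q_xv,v\rangle=|v|^2+[v/t]_{x/t}^2 .$$
Write $v^j$ for $j$ copies of $v$, and take all derivatives of $\Lambda$ at $z$. For $j\ge1$,
\begin{align*}
\partial_v^jN(z)&=D^{j+1}\Lambda(z,v^j)+jD^j\Lambda(v^j),\\
\partial_v^jV(z)&=D^{j+2}\Lambda(z,z,v^j)+2jD^{j+1}\Lambda(z,v^j)+j(j-1)D^j\Lambda(v^j).
\end{align*}
By Lemma \ref{laplace}, each term is at most $C_j[v]_z^j$ in absolute value, except $D\Lambda(v)$, which is at most $|v|$. So the $j$-th derivatives in the direction $v$ of $N_t(x)$, $V(x/t)$ and $\chi(x)$ are bounded by $C_j|v|_x^j$. Consequently
\begin{equation}\label{symbol}
|\partial_v^jW_t(x)|\le C_j|v|_x^j,\qquad j\ge0 .
\end{equation}
The same bound holds for $G_0$ with $t=t_0$, and then $|v|_x\le C|v|$. This proves the claims about $G_0$ and $\|W_t\|_\infty$.

Let $\kappa_1\ge\dots\ge\kappa_d$ be the eigenvalues of $Q_x$. The function $u(x)=t\Lambda(x/t)$ is convex and $|\nabla u|\le1$. Hence $x\mapsto x+\nabla u(x)$ maps $A$ injectively into $5B_2^d$, and
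\begin{equation}\label{MA}
\int_A\det(I+D^2u)\,dx\le C.
\end{equation}
If $\alpha_1\ge\dots\ge\alpha_d\ge0$ are the eigenvalues of $D^2u$, then $\kappa_i=1+\alpha_i/t\le(1+\alpha_i)/t$. Thus (\ref{symbol}) and (\ref{MA}) give
$$\|\nabla W_t\|_2^2\le C\int_A\kappa_1\,dx\le C/t.$$
Also $\kappa_d\le C$ on $A$, because $|x|_x^2=|x|^2+V(x/t)\le C$. Using (\ref{MA}) again,
\begin{equation}\label{count}
\int_A\kappa_1^{1/2}\sqrt{\det Q_x}\,dx\le C\int_A\kappa_1(\kappa_2\cdots\kappa_{d-1})^{1/2}dx\le Ct^{-d/2}.
\end{equation}

It remains to split $W_t$ into bumps. Take a smooth $\omega:\R\to[0,1]$ that equals $1$ on $[0,\frac12]$ and is supported in $(-1,1)$. With $\delta$ from Lemma \ref{laplace}(iii), put
$$\omega_x(y)=\omega(\delta^{-2}|y-x|_x^2),\qquad \Sigma(y)=\int_{\R^d}\omega_x(y)\sqrt{\det Q_x}\,dx .$$
If $\omega_x(y)\ne0$, then the norms $|\cdot|_x$ and $|\cdot|_y$ agree within a factor $2$, and $|x-y|_y\le2\delta$. Conversely, $|x-y|_y\le\delta/4$ implies $\omega_x(y)=1$. It follows that $c\le\Sigma\le C$ and $|\partial_v^j\Sigma(y)|\le C_j|v|_y^j$.

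The function $W_{t,x}=W_t\,\omega_x/\Sigma$ vanishes identically unless $x\in A$, and
$$W_t=\int_AW_{t,x}\sqrt{\det Q_x}\,dx.$$
By (\ref{symbol}), the function $F(z)=W_{t,x}(x+Q_x^{-1/2}z)$ has derivatives of order $j$ bounded by $C_j$, and it is supported in the unit ball. Therefore
$$\int|\xi|\,|\widehat{W_{t,x}}(\xi)|\,d\xi=\int|Q_x^{1/2}\zeta|\,|\widehat F(\zeta)|\,d\zeta\le C\kappa_1(x)^{1/2}.$$
Integrating in $x$ and applying (\ref{count}) finishes the proof.
\end{proof}

The following lemma takes the place of the assumption that the body is an intersection body. Put
$$q=\frac{m+1}m,\qquad\beta=\frac{m^2-4m-1}{2m}.$$
Note that $\beta<0$ for $m\le4$ and $\beta>0$ for $m\ge5$.

\begin{lemma}\label{approx}
For every $\lambda\ge1$ there is an even function $\nu\in C(S^m)$ such that
$$\|R\nu-\rho_M^k\|_\infty\le\frac C\lambda,\qquad\|R\nu-\rho_M^k\|_2^2\le C\lambda^{-3-\frac1m},\qquad\|\nu\|_q\le C\max\{1,\lambda^\beta\}.$$
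\end{lemma}

\begin{proof}
Fix an even smooth probability density $\varphi$ supported in $B_2^d$, and let $\varphi_\lambda(x)=\lambda^d\varphi(\lambda x)$. Put
$$h=t_0\lambda^{-q},\qquad G_1=\int_0^hW_t\,dt,\qquad\Psi=G_0+\int_h^{t_0}W_t\,dt+\varphi_\lambda*G_1.$$
The function $\Psi$ is smooth, even and supported in $A$. Since $G-\Psi=G_1-\varphi_\lambda*G_1$, Lemma \ref{decomp} gives
\begin{equation}\label{err}
\|G-\Psi\|_\infty\le Ch,\qquad\|G-\Psi\|_2\le\frac1\lambda\int_0^h\|\nabla W_t\|_2\,dt\le\frac{Ch^{1/2}}\lambda .
\end{equation}
Define
$$\nu(\xi)=\frac1{2(2\pi)^m}\int_0^\infty\widehat\Psi(s\xi)s^{m-1}ds .$$
Fourier inversion gives $\int_{\theta^\perp}\widehat\Psi=(2\pi)^m\int_\R\Psi(s\theta)\,ds$, so $R\nu(\theta)=\int_0^\infty\Psi(s\theta)\,ds$. The first two estimates now follow from (\ref{ray}), (\ref{err}) and the Cauchy--Schwarz inequality on each ray.

Let $\Omega_\mu=\{\mu\le|\xi|<2\mu\}$ for $\mu=1,2,4,\dots$. We have $|\widehat\Psi|\le C$. H\"older's inequality in $s$ and the identity $mq-1=m$ give
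\begin{equation}\label{dyadic}
\|\nu\|_q\le C+C\sum_\mu\|\widehat\Psi\|_{L^q(\Omega_\mu)} .
\end{equation}
The contribution of $G_0$ to the term with index $\mu$ is at most $C/\mu$. By Lemma \ref{decomp} and Plancherel's theorem,
$$\|\widehat{W_t}\|_{L^2(\Omega_\mu)}\le C\mu^{-1}t^{-\frac12},\qquad\|\widehat{W_t}\|_{L^1(\Omega_\mu)}\le C\mu^{-1}t^{-\frac{m+1}2}.$$
We pass to $L^q$ in two ways: from the first bound by H\"older's inequality on $\Omega_\mu$, and by interpolating the two bounds with weights $\frac2{m+1}$ and $\frac{m-1}{m+1}$. This yields
\begin{equation}\label{twobounds}
\|\widehat{W_t}\|_{L^q(\Omega_\mu)}\le C\min\big\{\mu^{\frac{m-3}2}t^{-\frac12},\ \mu^{-1}t^{-1-a}\big\},\qquad a=\frac{m^2-2m-1}{2(m+1)}.
\end{equation}
If $m=2$, then $a<0$ and the second bound is integrable in $t$, so the terms of (\ref{dyadic}) are at most $C/\mu$.

Let $m\ge3$. Then $a>0$, and
$$\frac{m-3}2-\frac q2=qa-1=\beta>-1.$$
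Use the first bound in (\ref{twobounds}) for $t\le t_0\mu^{-q}$ and the second for larger $t$. Since $|\widehat\varphi|\le1$, we get $\|\widehat\Psi\|_{L^q(\Omega_\mu)}\le C\mu^\beta$. This settles $m=3,4$. For $m\ge5$ it bounds the sum over $\mu\le\lambda$ by $C\lambda^\beta$.

For $\mu>\lambda$ we split at $t=h$ instead, and use $|\widehat{\varphi_\lambda}|\le C(\lambda/\mu)^{(m-1)/2}$ on $\Omega_\mu$:
$$\|\widehat\Psi\|_{L^q(\Omega_\mu)}\le C\mu^{-1}h^{-a}+C(\lambda/\mu)^{\frac{m-1}2}\mu^{\frac{m-3}2}h^{\frac12}\le C\lambda^\beta\,\frac\lambda\mu .$$
These terms also add up to at most $C\lambda^\beta$.
\end{proof}

\section{Stability for sections}

We need the change of variables formula of Furstenberg and Tzkoni \cite{FT}; see also \cite{G}. Let $T\in SL_n$, and let $J_T(H)$ be the factor by which $T$ multiplies volume on $H$. Then every continuous function $\phi$ on $G(n,m)$ satisfies
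$$\int\phi(H)\,dH=\int\phi(TH)J_T(H)^{-n}dH .$$
Since $S_{TK}(TH)=J_T(H)S_K(H)$, the norms $\|S_K-S_L\|_n$ and $\|(S_K-S_L)_+\|_n$ do not change when $T$ is applied to both bodies.

\begin{theorem}\label{main}
Let $2\le m\le n-1$ and $\e\ge0$. Let $K$ be an origin-symmetric convex body and $L$ an origin-symmetric star body in $\R^n$. If $\|S_K-S_L\|_n\le\e$, in particular if $|S_K(H)-S_L(H)|\le\e$ for all $H\in G(n,m)$, then
$$|K|^{\frac mn}\le|L|^{\frac mn}+C\,|K|^{(1-\gamma)\frac mn}\,\e^\gamma,\qquad\gamma=\min\left\{1,\frac{6m+2}{(m+1)^2}\right\}.$$
\end{theorem}

\begin{proof}
It is enough to consider $\e>0$. The statement is invariant under $SL_n$ and under dilations. By John's theorem we may assume $B_2^n\subset K\subset\sqrt nB_2^n$.

Fix $E\in G(n,m+1)$ and apply Lemma \ref{approx} to $M=K\cap E$. On the sphere $S_E=S^{n-1}\cap E$ write $g=R\nu=\rho_K^k+e$. If $\lambda\ge\lambda_0(n)$, then $|e|\le1/2$, so $1/2\le g\le C$. By Young's inequality and Taylor's formula,
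$$g\rho_L^m-\frac mn\rho_L^n\le\frac kn\,g^{n/k}\le\frac kn\rho_K^n+\rho_K^me+Ce^2=g\rho_K^m-\frac mn\rho_K^n+Ce^2 .$$
We integrate over $S_E$ and use the self-adjointness of $R$ and H\"older's inequality:
\begin{align*}
\frac mn\int_{S_E}(\rho_K^n-\rho_L^n)&\le m\int_{S_E}\nu(\xi)\,(S_K-S_L)(E\cap\xi^\perp)\,d\xi+C\lambda^{-3-\frac1m}\\
&\le C\max\{1,\lambda^\beta\}\Big(\int_{S_E}|(S_K-S_L)(E\cap\xi^\perp)|^{m+1}d\xi\Big)^{\frac1{m+1}}+C\lambda^{-3-\frac1m}.
\end{align*}
Now average over $E$. If $E$ and $\xi\in S_E$ are uniformly distributed, so is $E\cap\xi^\perp$ in $G(n,m)$. Since $m+1\le n$, Jensen's inequality gives
$$|K|-|L|\le C\max\{1,\lambda^\beta\}\,\e+C\lambda^{-3-\frac1m},\qquad\lambda\ge\lambda_0 .$$

If $m\le4$, let $\lambda\to\infty$. If $m\ge5$, take $\lambda=\e^{-2m/(m+1)^2}$, which makes both terms $C\e^\gamma$. Should this number be less than $\lambda_0$, then $\e\ge c$, and we use $|K|\le C$ instead. In all cases $|K|-|L|\le C\e^\gamma$. Finally $c\le|K|\le C$, and if $|L|\le|K|$, then $|K|^{m/n}-|L|^{m/n}\le|K|^{m/n-1}(|K|-|L|)$.
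\end{proof}

When both bodies are convex, we may take for $K$ the one with larger volume. For hyperplanes this gives the following extension of (\ref{two}).

\begin{co}
Let $K,L$ be origin-symmetric convex bodies in $\R^n$, and let $m=n-1$. If $n=5$, then
$$\Big||K|^{\frac45}-|L|^{\frac45}\Big|\le C\|S_K-S_L\|_\infty .$$
If $n\ge6$ and $|K|,|L|\le1$, then
$$\Big||K|^{\frac{n-1}n}-|L|^{\frac{n-1}n}\Big|\le C\|S_K-S_L\|_\infty^{(6n-4)/n^2}.$$
\end{co}

In dimensions three and four, only the positive part of the error matters.

\begin{theorem}\label{onesided}
Let $n\in\{3,4\}$ and $m=n-1$. If $K$ is an origin-symmetric convex body and $L$ is an origin-symmetric star body in $\R^n$, then
$$|K|^{\frac{n-1}n}\le|L|^{\frac{n-1}n}+C\|(S_K-S_L)_+\|_n .$$
\end{theorem}

\begin{proof}
Again assume $B_2^n\subset K\subset\sqrt nB_2^n$. Here $k=1$ and $q=n/(n-1)$. The functions given by Lemma \ref{approx} for $M=K$ stay bounded in $L^q$ as $\lambda\to\infty$. A weak limit point $\nu$ is even and satisfies $R\nu=\rho_K$ and $\|\nu\|_q\le C$. In these dimensions $K$ is an intersection body \cite{GKS}, which means that $\rho_K$ is the Radon transform of a nonnegative even measure. By injectivity, $\nu\ge0$. H\"older's inequality, used twice, gives
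\begin{align*}
n|K|-n|K|^{\frac1n}|L|^{\frac mn}&\le\int_{S^{n-1}}\rho_K(\rho_K^m-\rho_L^m)\\
&=m\int_{S^{n-1}}\nu\,(S_K-S_L)\le C\|(S_K-S_L)_+\|_n .\qedhere
\end{align*}
\end{proof}

\section{Sharpness of the stability estimates}

In this section $5\le m\le n-1$. For sufficiently small $\e>0$ define $r,h,\lambda$ by
$$\e=h^{\frac{m+1}2},\qquad h=r^{m+1},\qquad\lambda=r/h=r^{-m}.$$
Then
\begin{equation}\label{param}
\e^\gamma=r^{3m+1}=h^3r^{-2}=\lambda^{m-1}\e^2 .
\end{equation}

Choose a maximal set $u_1,\dots,u_J\in S^{n-1}$ with $|u_i\pm u_j|\ge10r$ for $i\ne j$. Then $cr^{1-n}\le J\le Cr^{1-n}$. Let $v_j$ be independent random points, uniformly distributed in the caps $\{v\in S^{n-1}:|v-u_j|\le r\}$. These caps are disjoint, so for every $\phi\ge0$,
\begin{equation}\label{intensity}
\sum_j\Ex\,\phi(v_j)\le Cr^{1-n}\int_{S^{n-1}}\phi .
\end{equation}
Fix a nonzero $\psi_0\in C_c^\infty(-1,1)$ and let $\psi=\psi_0^{(m)}$. For $x\in S^{n-1}$ put
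$$\sigma_j(x)=1-|\langle x,v_j\rangle|,\qquad f_j(x)=h\,\psi\Big(\frac{\sigma_j(x)-r^2}h\Big),\qquad f=\sum_jf_j .$$
The sets $\{\sigma_j\le4r^2\}$ are disjoint. On the support of $f_j$ we have $|\nabla\sigma_j|\le Cr=C\lambda h$, and the distribution of $\sigma_j$ has density comparable to $r^{n-3}$ there. By (\ref{param}), for every position of the points $v_j$,
\begin{equation}\label{fnorm}
c\e^\gamma\le\|f\|_2^2\le C\e^\gamma,\qquad\|\nabla f\|_2\le C\lambda\|f\|_2,\qquad|f|+|\nabla f|\le Cr .
\end{equation}

We first find a body that remains convex when perturbed by $f$.

\begin{lemma}\label{convex}
There is $\eta=\eta(n)>0$ such that, for every position of the points $v_j$, there is a smooth even function $w$ with $|w-1|\le Cr^2$ for which the three bodies $K_s$ defined by
$$\rho_{K_s}^m=w_s:=w+s\eta f,\qquad s=-1,0,1,$$
are convex.
\end{lemma}

\begin{proof}
Let $\Theta$ be a smooth function that vanishes on $(-\infty,-2]$, is affine on $[2,\infty)$ and satisfies $\Theta''\ge|\psi''|$. Let $\zeta$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define
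$$p_s(\sigma)=sh\,\psi\Big(\frac{\sigma-r^2}h\Big)-h\,\Theta\Big(\frac{\sigma-r^2}h\Big)\zeta\Big(\frac\sigma{r^2}\Big),\qquad w_s=1+\eta\sum_jp_s(\sigma_j),$$
and $w=w_0$. The function $p_s$ vanishes near $0$ and for $\sigma\ge3r^2$, and $|p_s|\le Cr^2$, $|p_s'|\le C$. Moreover $p_s''\le0$ on $[0,2r^2]$, and $|p_s''|\le Cr^{-2}$ on $[2r^2,3r^2]$.

Along a great circle parametrized by arc length, $(\sigma_j')^2\le2\sigma_j$ and $|\sigma_j''|\le1$ wherever $\sigma_j<1$. Hence $w_s''\le C\eta\le1$ for small $\eta$. The Minkowski functional $y=w_s^{-1/m}$ then satisfies
$$y''+y\ge y\Big(1-\frac{w_s''}{mw_s}\Big)>0$$
on every great circle. So every two-dimensional central section of $K_s$ is convex, and therefore $K_s$ is convex.
\end{proof}

Next we show that $Rf_j(H)$ is concentrated on those $H$ that are nearly tangent to the support of $f_j$. Let $s_0=1-r^2$ and $b_0=\sqrt{1-s_0^2}$. For $v\in S^{n-1}$ and $b=\operatorname{dist}(v,H)$, put
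$$Z(v,H)=(1+\lambda|b-b_0|)^{-2}\,\mathbf 1_{\{b\le2r\}},\qquad Z_j(H)=Z(v_j,H).$$

\begin{lemma}\label{tangent}
For every $H\in G(n,m)$ we have $|Rf_j(H)|\le C_0\e Z_j(H)$ and $\sum_j\Ex Z_j(H)\le C$.
\end{lemma}

\begin{proof}
Let $b=\operatorname{dist}(v_j,H)$ and $a=\sqrt{1-b^2}$. If $a\le s_0-h$, then $Rf_j(H)=0$. Otherwise $b\le2r$, and
$$Rf_j(H)=2|S^{m-2}|\,a^{2-m}\int_0^ah\,\psi\Big(\frac{s_0-s}h\Big)(a^2-s^2)^{\frac{m-3}2}ds .$$
Put $y=(a-s_0)/h$. If $|y|\le2$, the integral is at most $Ch^2h^{(m-3)/2}=C\e$ in absolute value. If $y>2$, then $a-s$ is comparable to $hy$ on the support of the integrand. Integrating by parts $m$ times gives the bound
$$Ch^{m+2}(hy)^{\frac{m-3}2-m}\le C\e y^{-2}.$$
Since $|y|=|b^2-b_0^2|/(h(a+s_0))\ge\lambda|b-b_0|/2$, the first claim follows. The second follows from (\ref{intensity}), because
$$\int_{S^{n-1}}Z(v,H)\,dv\le C\int_0^{2r}\frac{b^{n-m-1}\,db}{(1+\lambda|b-b_0|)^2}\le\frac{Cr^{n-m-1}}\lambda=Cr^{n-1}.\qedhere$$
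\end{proof}

\begin{theorem}\label{sharp}
Let $5\le m\le n-1$. For every sufficiently small $\e>0$ there are infinitely smooth origin-symmetric convex bodies $K,L$, lying between $\frac12B_2^n$ and $2B_2^n$, such that $|K|-|L|\ge c\e^\gamma$ and
$$\|S_K-S_L\|_p\le Cp\,\e\quad(1\le p<\infty),\qquad\|S_K-S_L\|_\infty\le C\e\log(1/\e).$$
\end{theorem}

\begin{proof}
We have $e^z\le1+2z$ on $[0,1]$. By independence and Lemma \ref{tangent}, $\Ex\exp\sum_jZ_j(H)\le C$ for each $H$. So the points $v_j$ can be fixed in such a way that
\begin{equation}\label{expint}
\int_{G(n,m)}\exp\Big(\frac{|Rf(H)|}{C_0\e}\Big)dH\le C .
\end{equation}
This gives $\|Rf\|_p\le Cp\e$. By (\ref{fnorm}), $Rf$ is $C$-Lipschitz. Thus $|Rf|\ge\|Rf\|_\infty-C\e$ on a ball of radius $\e$ in $G(n,m)$. The measure of this ball is at least $c\e^{m(n-m)}$, so (\ref{expint}) gives $\|Rf\|_\infty\le C\e\log(1/\e)$.

The function $\Phi(t)=t^{n/m}$ has $\Phi''\ge c$ near $1$. Therefore the bodies of Lemma \ref{convex} satisfy
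$$|K_1|+|K_{-1}|-2|K_0|\ge c\|f\|_2^2\ge c\e^\gamma .$$
Let $L=K_0$, and let $K$ be whichever of $K_{\pm1}$ has the larger volume. Then $S_K-S_L=\pm\frac\eta mRf$, and the theorem follows.
\end{proof}

From now on $m=n-1$, and we write $Z_j(\xi)=Z_j(\xi^\perp)$. To remove the logarithm, we cancel the peaks of $Rf$ by a random function whose values at distant points are almost independent. The construction combines Riesz products so that their terms of low order cancel, a device familiar from harmonic analysis; see M\'ela \cite{M}.

\begin{lemma}\label{riesz}
There is an even continuous function $F$ on $S^m$, depending on $v_1,\dots,v_J$, such that

{\rm(i)} $\|Rf+C_0\e F\|_\infty\le C\e$;

{\rm(ii)} $\Ex(F(\xi)\mid v_j)=0$ and $\Ex F(\xi)^2\le C$ for all $j$ and $\xi$;

{\rm(iii)} $\Ex\big(\int\phi F\big)^{2m}\le C\big(r^{m(m-1)}\|\phi\|_2^2\big)^m$ for every fixed real $\phi\in L^2(S^m)$.
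\end{lemma}

\begin{proof}
Let $X_j^\pm$ be the positive and negative parts of $Rf_j/(C_0\e)$, so that $0\le X_j^\pm\le Z_j\le1$. Put
$$Y_j^\pm=X_j^\pm-\Ex X_j^\pm,\qquad U^\pm(s,\xi)=\prod_j\big(1-sY_j^\pm(\xi)\big).$$
For $0\le s\le1$ we have $0\le U^\pm\le\prod_j(1+\Ex Z_j)\le C$. Let $\ell=m^3$. By Lagrange interpolation there are numbers $c_i$ such that the functional
$$\mathcal Dp=p'(0)-\sum_{i=0}^\ell c_i\,p(i/\ell)$$
vanishes on polynomials of degree at most $\ell$. For all polynomials $p$, we have $|\mathcal Dp|\le C\max\{|p(s)|:s\in\mathbb C,\ |s|\le2\}$. Define $F=\mathcal DU^+-\mathcal DU^-$, where $\mathcal D$ acts in the variable $s$. Then $\mathcal DU^\pm=-\sum_jX_j^\pm+O(1)$, which gives (i). The conditional expectation of $U^\pm$ given $v_j$ is $1-sY_j^\pm$, and $\mathcal D$ annihilates it. This gives the first part of (ii).

Let $\Delta(\xi,\xi')=\min|\xi\pm\xi'|$. For uniformly distributed $v\in S^m$, the pair $(\langle v,\xi\rangle,\langle v,\xi'\rangle)$ has density at most $C/\Delta(\xi,\xi')$. By (\ref{intensity}), where now $r^{1-n}=\lambda$,
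$$\sum_j\Ex\big(Z_j(\xi)Z_j(\xi')\big)\le\frac C{\lambda\Delta(\xi,\xi')}.$$
Also $\langle v_j,\xi\rangle$ has density at most $C/r$ on $[-2r,2r]$, so $\Ex Z_j(\xi)\le C/(\lambda r)\le Cr$. Since $|Y_j^\pm|\le Z_j+\Ex Z_j$, for any choice of signs we get
\begin{equation}\label{overlap}
\sum_j\Ex|Y_j^\pm(\xi)Y_j^\pm(\xi')|\le Cr\qquad\text{if }\Delta(\xi,\xi')\ge r^{m-1}.
\end{equation}
For arbitrary $\xi,\xi'$ this sum is at most $C$.

Call a point of a tuple $(\xi_1,\dots,\xi_{2m})$ isolated if its $\Delta$-distance from all the others is at least $r^{m-1}$. We claim that
\begin{equation}\label{moments}
\Big|\Ex\prod_{i=1}^{2m}F(\xi_i)\Big|\le\begin{cases}C&\text{always},\\ Cr^\ell&\text{if some point is isolated.}\end{cases}
\end{equation}
The expectation is a signed sum of $2^{2m}$ terms $\mathcal D_{s_1}\cdots\mathcal D_{s_{2m}}\Pi$. Here, with the signs omitted from the notation,
$$\Pi=\Ex\prod_iU(s_i,\xi_i)=\prod_j\big(\Ex B_j-s_1\Ex(Y_j(\xi_1)B_j)\big),\qquad B_j=\prod_{i\ge2}\big(1-s_iY_j(\xi_i)\big).$$
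Let $s_i$ be complex with $|s_i|\le2$ for $i\ge2$. Then $|B_j-1|\le C\sum_{i\ge2}|Y_j(\xi_i)|$. Since $\Ex Y_j=0$,
$$|\Pi|\le\exp\Big(C+C|s_1|\sum_{i\ge2}\sum_j\Ex|Y_j(\xi_1)Y_j(\xi_i)|\Big).$$
Thus $|\Pi|\le C$ for $|s_1|\le2$, which proves the first bound in (\ref{moments}). If a point, say $\xi_1$, is isolated, then (\ref{overlap}) gives $|\Pi|\le C$ for $|s_1|\le1/r$. By Cauchy's estimates, the terms of $\Pi$ of degree greater than $\ell$ in $s_1$ add up to at most $Cr^\ell$ for $|s_1|\le2$. The other terms are annihilated by $\mathcal D_{s_1}$. This proves (\ref{moments}). Taking all $\xi_i$ equal gives the second part of (ii).

To prove (iii), write the left side as an integral over tuples. Tuples with an isolated point contribute at most $Cr^\ell\|\phi\|_2^{2m}$, and $\ell\ge m^2(m-1)$. Every other tuple splits into groups, each with at least two points and with $\Delta$-diameter at most $2mr^{m-1}$. A $\Delta$-ball of this radius has measure $V\le Cr^{m(m-1)}$.

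For a group of $l$ points, the integral of $\prod|\phi(\xi_i)|$ is at most $(V^{1/2}\|\phi\|_2)^l$. Indeed, each of $l-2$ variables gives a factor $V^{1/2}\|\phi\|_2$ by the Cauchy--Schwarz inequality. The last two give $V\|\phi\|_2^2$, because $2|\phi(\xi)\phi(\xi')|\le\phi(\xi)^2+\phi(\xi')^2$. Multiplying over the groups and summing over the partitions of $\{1,\dots,2m\}$, we obtain (iii).
\end{proof}

\begin{theorem}\label{sharp2}
Let $n\ge6$ and $m=n-1$. For every sufficiently small $\e>0$ there are an origin-symmetric convex body $K$ and an origin-symmetric star body $L$, lying between $\frac12B_2^n$ and $2B_2^n$, such that
$$\|S_K-S_L\|_\infty\le C\e\qquad\text{and}\qquad|K|-|L|\ge c\,\e^{(6n-4)/n^2}.$$
\end{theorem}

\begin{proof}
Let $P$ be the heat operator on $S^m$ at time $\tau=c\lambda^{-2}$. It multiplies spherical harmonics of degree $j$ by $e^{-\tau j(j+m-1)}$, commutes with $R$, and is a contraction in $L^2$ and $L^\infty$. By (\ref{fnorm}), the constant in $\tau$ can be chosen so that
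$$\int f\,Pf\ge\|f\|_2^2-\tau\|\nabla f\|_2^2\ge c\e^\gamma .$$

On spherical harmonics of even degree $j$, the operator $R$ is multiplication by a number whose absolute value is comparable to $(1+j)^{-(m-1)/2}$ \cite[Section 3.4]{Gr}. The space of these harmonics has dimension at most $C(1+j)^{m-1}$. Hence $R^{-1}P$ has norm at most $C\lambda^{(m-1)/2}$ on the even functions in $L^2$, and its kernel $k_x(\xi)$ satisfies
$$\|k_x\|_2^2+\|\nabla_xk_x\|_2^2\le C\sum_j(1+j)^{2m}e^{-2\tau j^2}\le C\lambda^{2m+1}.$$
Put $e=C_0\e R^{-1}PF$ and $g=Pf+e$. Then $Rg=P(Rf+C_0\e F)$, so $\|Rg\|_\infty\le C\e$ by Lemma \ref{riesz}(i).

By Lemma \ref{riesz}(iii), for every $x\in S^m$,
$$\Ex\big(|e(x)|^{2m}+|\nabla e(x)|^{2m}\big)\le C\big(\e^2r^{m(m-1)}\lambda^{2m+1}\big)^m=Cr^m .$$
The Sobolev embedding $W^{1,2m}(S^m)\subset C(S^m)$ gives $\Ex\|e\|_\infty^{2m}\le Cr^m$. So $\|g\|_\infty\le1$ with probability at least $1-Cr^m$.

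Each $f_j$ depends only on $v_j$. By Lemma \ref{riesz}(ii) and (\ref{param}), $\Ex\int fe=0$ and $\Ex\|e\|_2^2\le C\e^2\lambda^{m-1}=C\e^\gamma$. Hence, for a small constant $\theta>0$, the random variable
$$\Gamma=\int fg-\theta\|g\|_2^2$$
has mean at least $c\e^\gamma$. It never exceeds $\|f\|_2^2/(4\theta)\le C\e^\gamma$. So it is at least half of its mean with probability bounded below independently of $\e$. Note that $\Gamma\ge0$ forces $\|g\|_2\le\|f\|_2/\theta$. For small $\e$ we can therefore fix the points $v_j$ so that
\begin{equation}\label{g}
\|g\|_\infty\le1,\qquad\int fg\ge c\e^\gamma,\qquad\|g\|_2^2\le C\e^\gamma .
\end{equation}

Take $K_{\pm1}$ from Lemma \ref{convex}. For a small constant $\delta>0$, define star bodies $L_s$ by $\rho_{L_s}^m=w_s-s\delta g$, $s=\pm1$. Then $\|S_{K_s}-S_{L_s}\|_\infty\le C\e$. With $\Phi(t)=t^{n/m}$, Taylor's formula gives
$$n\sum_{s=\pm1}(|K_s|-|L_s|)\ge\delta\int\big(\Phi'(w_1)-\Phi'(w_{-1})\big)g-C\delta^2\|g\|_2^2 .$$
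Here $\Phi'(w_1)-\Phi'(w_{-1})=2\eta f\,(\Phi''(1)+O(r^2))$. By (\ref{fnorm}) and (\ref{g}), the right side is at least $\delta(c-Cr^2-C\delta)\e^\gamma$. If $\delta$ is small enough, one of the two pairs $(K_s,L_s)$ has the required properties.
\end{proof}

Theorems \ref{main} and \ref{sharp2} give the exact order of stability for hyperplanes in the uniform norm. If $L$ is also required to be convex, or if $m<n-1$, then Theorems \ref{main} and \ref{sharp} give the optimal exponent for the uniform norm but leave a logarithmic factor between the two bounds. We do not know whether this factor can be removed.

\begin{thebibliography}{BGVV}

\bibitem[BZ]{BZ} J.~Bourgain and G.~Zhang, \emph{On a generalization of the Busemann--Petty problem}, in Convex Geometric Analysis, MSRI Publ. 34, 1999, 65--76.

\bibitem[BGVV]{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou, \emph{Geometry of isotropic convex bodies}, Amer. Math. Soc., 2014.

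\bibitem[BE]{BE} S.~Bubeck and R.~Eldan, \emph{The entropic barrier: exponential families, log-concave geometry, and self-concordance}, Math. Oper. Res. 44 (2019), 264--276.

\bibitem[BP]{BP} H.~Busemann and C.~M.~Petty, \emph{Problems on convex bodies}, Math. Scand. 4 (1956), 88--94.

\bibitem[D]{D} R.~M.~Dudley, \emph{Metric entropy of some classes of sets with differentiable boundaries}, J. Approx. Theory 10 (1974), 227--236.

\bibitem[FT]{FT} H.~Furstenberg and I.~Tzkoni, \emph{Spherical functions and integral geometry}, Israel J. Math. 10 (1971), 327--338.

\bibitem[GKS]{GKS} R.~J.~Gardner, A.~Koldobsky and Th.~Schlumprecht, \emph{An analytic solution to the Busemann--Petty problem on sections of convex bodies}, Ann. of Math. 149 (1999), 691--703.

\bibitem[GK]{GK} A.~Giannopoulos and A.~Koldobsky, \emph{Volume difference inequalities}, Trans. Amer. Math. Soc. 370 (2018), 4351--4372.

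\bibitem[G]{G} E.~Grinberg, \emph{Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies}, Math. Ann. 291 (1991), 75--86.

\bibitem[Gr]{Gr} H.~Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge Univ. Press, 1996.

\bibitem[H]{H} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[Kl]{Kl} B.~Klartag, \emph{On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. 16 (2006), 1274--1290.

\bibitem[K1]{K1} A.~Koldobsky, \emph{Stability in the Busemann--Petty and Shephard problems}, Adv. Math. 228 (2011), 2145--2161.

\bibitem[K2]{K2} A.~Koldobsky, \emph{Fourier analysis in convex geometry}, Amer. Math. Soc., 2005.

\bibitem[KM]{KM} A.~Koldobsky and D.~Ma, \emph{Stability and slicing inequalities for intersection bodies}, Geom. Dedicata 162 (2013), 325--335.

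\bibitem[LLX]{LLX} C.~Lin, Y.-D.~Liu and G.~Xiong, \emph{An affirmative solution to the generalized Busemann--Petty problem with subspace dimensions $2$ and $3$}, arXiv:2608.05621.

\bibitem[L]{L} E.~Lutwak, \emph{Intersection bodies and dual mixed volumes}, Adv. Math. 71 (1988), 232--261.

\bibitem[M]{M} J.-F.~M\'ela, \emph{Mesures $\varepsilon$-idempotentes de norme born\'ee}, Studia Math. 72 (1982), 131--149.

\bibitem[SY]{SY} M.~Stephen and V.~Yaskin, \emph{Stability results for sections of convex bodies}, arXiv:1506.04407.

\bibitem[T]{T} J.~Tao, \emph{Volume difference inequalities for central sections of origin-symmetric convex bodies}, arXiv:2611.31815.

\end{thebibliography}
\end{document}
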